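\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Shapes of rotation sets on higher-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite dimensional continuum is shape equivalent to the rotation set of a torus map, or of a torus homeomorphism, if and only if it is pointed $1$-movable. This solves the realization problem for rotation sets up to shape. In particular, no rotation set is homeomorphic to a solenoid. We also show that a real analytic curve which is the rotation set of a homeomorphism of the $d$-torus lies in a hyperplane of $\R^d$.
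\end{abstract}

\maketitle

\section{Introduction}

Rotation sets record the average velocities with which orbits wind around a torus. Let $f$ be a continuous self-map of $\T^d=\R^d/\Z^d$ which is homotopic to the identity, and let $F\colon\R^d\to\R^d$ be a lift. The {\em rotation set} $\rho(F)$ is the set of all limits
\[
\lim_{j\to\infty}\frac{F^{n_j}(p_j)-p_j}{n_j},\qquad p_j\in\R^d,\quad n_j\to\infty .
\]
It was introduced by Misiurewicz and Ziemian in \cite{MZ89}, where the basic theory can be found. They proved that $\rho(F)$ is a {\em continuum}, that is, compact and connected. They also proved that it is convex when $f$ is a homeomorphism of $\T^2$, and that convexity fails for $d\geq3$.

The realization problem asks which continua are rotation sets. For $d\geq 3$ there are many examples. In her thesis on this question for flows, Dumonceaux \cite{Du01} realizes every smooth curve in $\R^n$ on the $(n+1)$-torus and every compact surface in $\R^n$ on the $(n+2)$-torus. Rational convex polyhedra are realized on $\T^3$ in \cite{Du01} and \cite{BH21}. Lima and Varandas \cite{LV19} show that a generic volume preserving homeomorphism has a convex rotation set. To our knowledge, however, it has remained open whether there is any continuum in $\R^d$, $d\geq3$, which is not a rotation set.

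We answer this, and we solve the realization problem completely up to shape equivalence, which is the analogue of homotopy equivalence for general compacta (see \cite{MS82}). Let $K$ be a continuum in Euclidean space, let $v_0\in K$, and let $U_1\supset U_2\supset\cdots$ be a basis of connected neighborhoods of $K$. Then $K$ is {\em pointed $1$-movable} if, for each $i$, the image of $\pi_1(U_j,v_0)$ in $\pi_1(U_i,v_0)$ is the same for all large $j$. By a theorem of Krasinkiewicz \cite{Kr77}, this holds exactly when $K$ has the shape of a locally connected continuum. In particular it depends only on the shape of $K$.

\begin{theorem}\label{T:Main}
The following are equivalent for a finite dimensional continuum $K$.
\begin{enumerate}
\item $K$ has the shape of the rotation set of a continuous map of some torus, homotopic to the identity.
\item $K$ has the shape of the rotation set of a homeomorphism of some torus, isotopic to the identity.
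\item $K$ is pointed $1$-movable.
\end{enumerate}
\end{theorem}

The substance of the theorem is that every rotation set is pointed $1$-movable. The dyadic solenoid embeds in $\R^3$ and is not pointed $1$-movable, so it is not homeomorphic to a rotation set in any dimension.

Rotation sets themselves need not be locally connected, or even contain an arc. Recall that a subset of $\R^k$ is {\em cellular} if it is the intersection of a sequence of $k$-cells, each in the interior of the one before.

\begin{theorem}\label{T:Cellular}
Suppose $K\subset\R^m$ is a continuous image of a cellular subset of $\R^k$, where $k\geq2$. Then $\{0\}\times K$ is the rotation set of a homeomorphism of $\T^{k+m}$ which is isotopic to the identity.
\end{theorem}

For example, every nonseparating plane continuum, including the pseudo-arc, is a rotation set on $\T^4$. This construction, like those of \cite{Du01} for curves and surfaces, uses a torus of dimension greater than $m$. Our last result shows that some loss of dimension is unavoidable.

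\begin{theorem}\label{T:Curve}
Let $f$ be a homeomorphism of $\T^d$, $d\geq2$, homotopic to the identity. Suppose $\rho(F)$ is a $C^d$ embedded arc or simple closed curve. Then $v',v'',\dots,v^{(d)}$ are everywhere linearly dependent for each local parameterization $v$ of $\rho(F)$. If the curve is real analytic, it lies in an affine hyperplane.
\end{theorem}

Thus the moment curve $\{(t,t^2,\dots,t^d)\mid 0\leq t\leq1\}$ is not the rotation set of a homeomorphism of $\T^d$. For $d=2$ the theorem follows from the convexity theorem of \cite{MZ89}.

The proof of Theorem \ref{T:Cellular} moves along paths so slowly that long averages trace them out. A device of the same kind is used by Staley \cite{St09} to realize continua as the limiting directions of walks in Euclidean space. See also Llibre and MacKay \cite{LM91}, who realize continua as rotation sets of single orbits.

We write $B_r(v)$ for the open ball of radius $r$ about $v$. A {\em Peano continuum} is a locally connected metrizable continuum. Chains are singular chains, and chains, degrees and intersection numbers are taken modulo $2$. We say that a chain lies in a set if all of its simplices do.

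Section \ref{S:construct} expresses a rotation set as the limit set of a continuous family of averages. Section \ref{S:skew} contains the realization results. Sections \ref{S:cover} and \ref{S:sheets} prove Theorems \ref{T:Main} and \ref{T:Curve}, each assuming one technical lemma. After some remarks in Section \ref{S:Remarks}, the two lemmas are proved in Section \ref{S:Lemmas}.

\section{Constructing $Z$ and $A$}\label{S:construct}

The obstruction in Theorem \ref{T:Main} holds in a wider setting, which we now describe. Fix a Peano continuum $M$ and continuous maps $g\colon M\to M$ and $\varphi\colon M\to\R^d$. Let $K=\rho(g,\varphi)$ be the set of all limits of averages
\[
\frac1{n_j}\sum_{i=0}^{n_j-1}\varphi(g^i x_j),\qquad x_j\in M,\quad n_j\to\infty .
\]
We recover $\rho(F)$ by taking $M=\T^d$, $g=f$ and $\varphi=F-\mathrm{id}$.

Let $Z$ be the mapping torus of $g$, obtained from $M\times[0,1]$ by identifying $(x,1)$ with $(gx,0)$. It is a Peano continuum, and so it is path connected and locally path connected. Let $\psi^s$, $s\geq0$, be the suspension semiflow on $Z$. The formula $\Phi(x,s)=6s(1-s)\varphi(x)$ defines a continuous map $\Phi\colon Z\to\R^d$. For $z\in Z$ and $t>0$ put
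\[
A(z,t)=\frac1t\int_0^t\Phi(\psi^sz)\,ds .
\]
For $T>0$ let $W_T=Z\times[T,\infty)$, and let $L_T$ be the closure of $A(W_T)$.

\begin{proposition}\label{P:setup}
\begin{enumerate}
\item Each $L_T$ is a continuum, and $K=\bigcap_T L_T$. Hence every neighborhood of $K$ contains $L_T$ for all large $T$.
\item There are $z_0\in Z$ and $v_0\in K$ such that $A(z_0,t)\to v_0$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $A$ is bounded and continuous, and $W_T$ is connected. If $z=(x,s)$, then $tA(z,t)$ differs from $\sum_{0\leq i<\lfloor t\rfloor}\varphi(g^ix)$ by a uniformly bounded amount. This gives (1). For (2), apply the Birkhoff ergodic theorem to any $g$-invariant probability measure.
\end{proof}

\section{Skew products over slow flows}\label{S:skew}

We start with the locally connected case, where the construction is well known.

\begin{proposition}\label{P:Peano}
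If $K\subset\R^m$ is a Peano continuum, then $\{0\}\times K$ is the rotation set of a homeomorphism of $\T^{1+m}$ isotopic to the identity.
\end{proposition}

\begin{proof}
By the Hahn--Mazurkiewicz theorem there is a continuous surjection $\gamma\colon\R/\Z\to K$. Take $F(s,u)=(s,u+\gamma(s))$.
\end{proof}

To apply this we need Krasinkiewicz's theorem with a bound on dimension. We deduce it by standard methods (compare \cite{Kr77} and \cite{Fe80}) from two published results. A map is {\em monotone} if its point preimages are connected. Walsh \cite{Wa75} proved that a map from a compact connected PL manifold of dimension at least $3$ to a compact connected polyhedron is homotopic to a monotone surjection if it is surjective on $\pi_1$. Capel \cite{Ca54} proved that an inverse limit of Peano continua under monotone surjections is locally connected.

\begin{proposition}\label{P:model}
Every finite dimensional pointed $1$-movable continuum $K$ has the shape of a finite dimensional Peano continuum.
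\end{proposition}

\begin{proof}
Embed $K$ in $\R^m$, $m\geq2$, and write it as a nested intersection of compact connected polyhedral neighborhoods $P_i$. After passing to a subsequence, $\pi_1(P_{i+1})$ and $\pi_1(P_{i+2})$ have the same image in $\pi_1(P_i)$. For each $a$ in a finite generating set of $\pi_1(P_{i+1})$, choose $b\in\pi_1(P_{i+2})$ with the same image in $\pi_1(P_i)$, and attach a $2$-cell to $P_{i+1}$ along $ab^{-1}$. Call the resulting polyhedron $Q_i$.

The inclusion $P_{i+1}\to P_i$ extends over $Q_i$. Hence the inverse sequence formed by the composites $Q_{i+1}\to P_{i+1}\to Q_i$ represents the shape of $K$. These composites are surjective on $\pi_1$, because $\pi_1(P_{i+2})\to\pi_1(Q_i)$ is surjective and factors through $\pi_1(Q_{i+1})$. Replace each $Q_i$ by a regular neighborhood in $\R^{2m+1}$, and use Walsh's theorem to make the bonding maps monotone surjections. The inverse limit has the shape of $K$ and dimension at most $2m+1$, and it is locally connected by Capel's theorem.
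\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Cellular}]
Let $X\subset\R^k$ be cellular and let $h\colon X\to K$ be a continuous surjection. By \cite{Br60}, collapsing $X$ to a point gives a space homeomorphic to $\R^k$. So there is a homeomorphism
\[
e\colon S^{k-1}\times\R\to\R^k- X
\]
such that $e(\theta,s)$ approaches $X$ as $s\to+\infty$ and tends to infinity as $s\to-\infty$. We may assume that the interior of $X$ contains a closed round ball $D$. Indeed, we can replace $X$ by its preimage under a map $\R^k\to\R^k$ which collapses a ball to a point of $X$ and is a homeomorphism elsewhere. By the generalized Schoenflies theorem \cite{Br60}, the set $N=X\cup e(S^{k-1}\times[0,\infty))$ is a $k$-cell. Extend $h$ to a continuous map $N\to\R^m$.

Next we slow down the parameter $s$. By uniform continuity on compact sets there are $0=s_0<s_1<\cdots$, tending to infinity, such that the diameter of $e(\{\theta\}\times[s_j,s_{j+1}])$ tends to zero with $j$, uniformly in $\theta$. Reparameterize $[0,\infty)$ so that $s_j=2^{2^j}$ for $j\geq1$. Then
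\begin{equation}\label{E:slow}
\lim_{R\to\infty}\ \sup_\theta\ \operatorname{diam} e\bigl(\{\theta\}\times[\sqrt R,R]\bigr)=0 .
\end{equation}

The double of $N$ is a $k$-sphere. It consists of two copies of $X$, joined by a cylinder $S^{k-1}\times\R$. Remove the interior of one of the two copies of $D$ and glue in a torus with an open round ball removed. The result is homeomorphic to $\T^k$. The folding map of the double extends to a map $\pi\colon\T^k\to N$ which sends the inserted piece into $D$. Thus $\pi(\theta,s)=e(\theta,|s|)$ on the cylinder, and $\pi$ maps the rest of $\T^k$ onto $X$. Put $\varphi=h\circ\pi$.

Let $g_t(\theta,s)=(\theta,s+t)$ on the cylinder, and let $g_t$ be the identity elsewhere. By \eqref{E:slow} this is a continuous flow on $\T^k$. Lift it to $\R^k$ and let $G$ be the time one map. The flow is supported in a $k$-cell, so $G^n-\mathrm{id}$ is bounded independently of $n$. Therefore
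\[
F(p,u)=\bigl(G(p),\,u+\varphi(p)\bigr)
\]
is a lift of a homeomorphism of $\T^{k+m}$, isotopic to the identity, with $\rho(F)=\{0\}\times\rho(g_1,\varphi)$.

The fixed points of the flow show that $K\subset\rho(g_1,\varphi)$. Now consider an orbit segment $(\theta,s+i)$, $0\leq i<n$, in the cylinder, and let $R=\max_i|s+i|\geq(n-1)/2$. At most $2\sqrt R+1$ indices satisfy $|s+i|<\sqrt R$, and none do unless $R-\sqrt R<n$. So there are $O(\sqrt n)$ such indices. At every other index, \eqref{E:slow} shows that $\varphi$ is within $o(1)$ of $h(e(\theta,R))$, which in turn is within $o(1)$ of $K$. These estimates are uniform in $\theta$ and $s$ as $n\to\infty$. Hence $\rho(g_1,\varphi)\subset K$.
\end{proof}

\section{Covering spaces and shape}\label{S:cover}

We return to the notation of Section \ref{S:construct}. What remains of Theorem \ref{T:Main} is contained in the next statement.

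\begin{theorem}\label{T:movable}
For every continuous self-map $g$ of a Peano continuum $M$ and every continuous $\varphi\colon M\to\R^d$, the continuum $K=\rho(g,\varphi)$ is pointed $1$-movable.
\end{theorem}

The path $t\mapsto A(z,t)$ may have infinite length, so one might expect it to wander off to infinity when lifted to a covering space. The following lemma says that it cannot do so if the whole family $A$ lifts. It is proved in Section \ref{S:Lemmas}.

\begin{lemma}\label{L:bounded}
Let $U\subset\R^d$ be a connected open set containing $L_T$, and let $p\colon\hat U\to U$ be a connected covering space. If $\hat A\colon W_T\to\hat U$ is a continuous lift of $A$, then $\hat A(W_T)$ has compact closure.
\end{lemma}

\begin{proposition}\label{P:lift}
In the situation of Lemma \ref{L:bounded}, the set
\[
\hat K=\bigcap_{T'\geq T}\overline{\hat A(W_{T'})}
\]
is a continuum, and $p(\hat K)=K$.
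\end{proposition}

\begin{proof}
By the lemma, $\hat K$ is a nested intersection of continua, and these project onto the sets $L_{T'}$. Now use compactness and Proposition \ref{P:setup}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:movable}]
Take $z_0$ and $v_0$ from Proposition \ref{P:setup}(2). Let $U_j$ be the open $\frac1j$-neighborhood of $K$. Fix $U=U_i$, put $\Gamma=\pi_1(U,v_0)$, and for $j\geq i$ let $H_j$ be the image of $\pi_1(U_j,v_0)$ in $\Gamma$. We must show that these subgroups are eventually equal.

Choose a ball $B\subset U$ about $v_0$, and choose $T$ so that $L_T\subset U$ and $A(z_0,t)\in B$ for all $t\geq T$. We use paths in $B$ to move basepoints to $v_0$. Let $H\subset\Gamma$ be the image of $\pi_1(W_T,(z_0,T))$ under $A$. It does not change if $T$ is increased or $B$ is made smaller. Since the same choices can be made inside $U_j$, we have $H\subset H_j$ for every $j$.

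Let $\tilde U$ be the universal cover of $U$, with basepoint $\tilde v_0$ over $v_0$, and let $\hat U=H\backslash\tilde U$. By the definition of $H$ there is a lift $\hat A\colon W_T\to\hat U$ such that $\hat A(z_0,t)$ converges to the image $\hat v_0$ of $\tilde v_0$. Proposition \ref{P:lift} gives a continuum $\hat K\subset\hat U$ which contains $\hat v_0$ and projects onto $K$. Choose a compact set $Q\subset\tilde U$ which contains $\tilde v_0$ and whose image in $\hat U$ is $\hat K$.

Let $\tilde U_j$ be the component of the preimage of $U_j$ in $\tilde U$ which contains $\tilde v_0$. Its stabilizer is $H_j$. Since $\hat K$ is connected, it lies in the image of $\tilde U_j$ in $\hat U$. As $H\subset H_j$, it follows that $Q\subset\tilde U_j$ for every $j$. Consider the finite set
\[
S=\{\gamma\in\Gamma\mid\gamma Q\cap Q\neq\emptyset\},
\]
and let $\Gamma_0$ be the subgroup it generates. If $\gamma\in S$, then the components $\gamma\tilde U_j$ and $\tilde U_j$ meet, so they coincide. Thus $\Gamma_0\subset H_j$ for every $j$.

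The reverse inclusion follows from the usual argument for generating a group which acts properly. Choose an open neighborhood $O$ of $Q$ so small that $\gamma O$ meets $O$ only for $\gamma\in S$. The image of $O$ in $U$ is a neighborhood of $K$, so it contains $U_j$ for all large $j$. For such $j$ the connected set $\tilde U_j$ is covered by the open sets $\gamma\Gamma_0O$, which are disjoint for distinct cosets $\gamma\Gamma_0$. Hence $\tilde U_j\subset\Gamma_0O$. If $\gamma\in H_j$, then $\gamma\tilde v_0$ lies in both $\gamma O$ and $\Gamma_0O$, so $\gamma\in\Gamma_0$. Therefore $H_j=\Gamma_0$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Clearly (2) implies (1). Pointed $1$-movability is a shape invariant, so (1) implies (3) by Theorem \ref{T:movable}. A finite dimensional Peano continuum embeds in some $\R^m$, so (3) implies (2) by Propositions \ref{P:model} and \ref{P:Peano}.
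\end{proof}

\section{Sheets and smooth curves}\label{S:sheets}

We prove Theorem \ref{T:Curve} by contradiction. Suppose that $v$ is a local $C^d$ parameterization of $\rho(F)$ about an interior point $v_*=v(0)$, and that $v'(0),\dots,v^{(d)}(0)$ are linearly independent. Put
\[
K=\rho(F)-v_*,\qquad u_N(p)=\frac{F^N(p)-p}{N}-v_* ,
\]
and replace $v$ by $v-v_*$. We use coordinates on $\R^d$ with respect to the basis $v^{(i)}(0)/i!$, so that
\begin{equation}\label{E:Taylor}
v(t)=(t,t^2,\dots,t^d)+o(|t|^d).
\end{equation}
Throughout this argument $|\cdot|$ is the maximum norm in these coordinates. The integer lattice becomes a lattice $\Lambda$. The map $F$ commutes with $\Lambda$, and each $u_N$ is $\Lambda$-periodic.

\begin{definition}
Let $0\leq k\leq d$, and write points of $\R^d$ as $p=(p',p'')\in\R^k\times\R^{d-k}$. A $k$-chain $c$ is a {\em $k$-sheet with center $o$, radius $R$ and thickness $\eta$} if $c$ lies in $\{|p''-o''|\leq\eta\}$, its boundary lies in $\{|p'-o'|\geq R\}$, and its projection to $\R^k$ has degree one over $o'$.
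\end{definition}

\begin{definition}
An integer $k$ is {\em attained} if, for every $\epsilon>0$, there are arbitrarily large $N$ for which the set $\{|u_N|\leq\epsilon\}$ contains a $k$-sheet of radius $N/\epsilon$ and thickness $\epsilon N$.
\end{definition}

So $k$ is attained when there are wide, thin sheets, parallel to the osculating $k$-plane, which move almost rigidly with velocity $v_*$. A nearby velocity $v_*+v(t)$ differs from $v_*$, modulo this plane, mainly in the next coordinate direction. That relative motion forces sheets of one more dimension, as we show in Section \ref{S:Lemmas}:

\begin{lemma}\label{L:sweep}
If $k<d$ is attained, then so is $k+1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Curve}]
A point is a $0$-sheet and $0\in K$, so $0$ is attained. By Lemma \ref{L:sweep}, $d$ is attained. A $d$-sheet of radius $R$ covers an open cube of side $2R$, which contains a fundamental domain of $\Lambda$ when $R$ is large. So for every $\epsilon$ there is an $N$ with $|u_N|\leq\epsilon$ on all of $\R^d$. Cutting long orbit segments into blocks of length $N$, we see that every point of $K$ has norm at most $\epsilon$. This is a contradiction for small $\epsilon$.

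Hence $v',\dots,v^{(d)}$ are dependent at interior points, and by continuity at endpoints. In the analytic case, the coordinates of $v'$ are analytic functions with identically vanishing Wronskian, so they satisfy a linear relation with constant coefficients. A subarc of $\rho(F)$ therefore lies in a hyperplane, and by analytic continuation so does all of $\rho(F)$.
\end{proof}

\section{Remarks}\label{S:Remarks}

Local connectedness of $M$ cannot be dropped from Theorem \ref{T:movable}. Every continuum $K\subset\R^d$ equals $\rho(g,\varphi)$, where $g$ is the identity of $K$ and $\varphi$ is the inclusion.

Theorem \ref{T:Curve} and Proposition \ref{P:Peano} combine to give a classification. An embedded real analytic arc or closed curve in $\R^d$, $d\geq2$, is affinely equivalent to the rotation set of a homeomorphism of $\T^d$ if and only if it lies in a hyperplane.

We have not characterized rotation sets as subsets of a given $\R^d$, or up to homeomorphism. The latter problem is strictly finer than the one solved by Theorem \ref{T:Main}. To see this, take two circles $C_1$ and $C_2$ bounding disjoint discs in the plane. Add a line $\ell$ outside the discs, one end of which spirals onto $C_1$ and the other onto $C_2$. The union $E$ has the shape of a figure eight.

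\begin{proposition}
No rotation set of a torus map is homeomorphic to $E$.
\end{proposition}

\begin{proof}
Suppose $K=\rho(F)$ is identified with $E$. Let $Y$ be the plane with the centers of the two discs removed. The identification extends to a map $h\colon U\to Y$ on a connected open neighborhood of $K$. Choose $T$ with $L_T\subset U$. Since $f$ is homotopic to the identity, $\pi_1(W_T)=\Z^{d+1}$, and its image in the free group $\pi_1(Y)$ is cyclic. So there is an essential map $\xi\colon Y\to\R/\Z$ such that $\xi hA$ lifts to $\R$. We may assume that $\xi$ has nonzero degree on $C_1$. Proposition \ref{P:lift} gives a continuum
\[
\hat K\subset\{(x,r)\in E\times\R\mid r\equiv\xi(x)\bmod 1\}
\]
which projects onto $E$.

Parameterize $\ell$ by $\R$, with the positive end at $C_1$. A lift of $\xi\circ\ell$ to $\R$ is unbounded on every ray $[s,\infty)$. For each $s$, some point of $\hat K$ lies over $\ell(s)$, on the graph of such a lift. If $\hat K$ missed a point of this graph on each side of $s$, the arc between them would meet $\hat K$ in a nonempty proper subset which is open and closed. So $\hat K$ contains the graph over $[s,\infty)$ or over $(-\infty,s]$. The first is unbounded, and the oscillation of the second tends to infinity with $s$. This contradicts the compactness of $\hat K$.
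\end{proof}

\section{Subintervals and intersection numbers}\label{S:Lemmas}

It remains to prove Lemmas \ref{L:bounded} and \ref{L:sweep}. The first is a stopping time argument, modeled on the variance identity for martingales. In its proof $\|\cdot\|$ is the Euclidean norm.

\begin{proof}[Proof of Lemma \ref{L:bounded}]
Suppose that $\hat A(W_T)$ does not have compact closure. Exhaust $\hat U$ by compact sets $C_j$, each in the interior of the next, and put
\[
R=\lim_{j\to\infty}\ \sup\{\|A(w)\|\mid w\in W_T,\ \hat A(w)\notin C_j\}.
\]
There is a sequence $w_j\in W_T$ such that $\hat A(w_j)$ leaves every compact set and $A(w_j)$ converges to a point $v\in L_T$ with $\|v\|=R$. Choose $r>0$ with $\overline{B_r(v)}\subset U$. Let $\mu$ be an upper bound for $\|\Phi\|$. Choose $\theta\in(0,\frac12]$ with
\[
2\mu\log\frac1{1-\theta}\leq\frac r2,
\]
and put $\delta=r^2/20$. Choose a compact set $C\subset\hat U$ which contains $\hat A(Z\times[T,T/\theta])$ and is so large that
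\begin{equation}\label{E:norm}
\|A(w)\|^2\leq R^2+\delta\quad\text{whenever }\hat A(w)\notin C .
\end{equation}

Let $C'$ be the union of $C$ with the set of points joined to $C$ by lifts of paths in $L_T$ of length at most $2\mu\log(1/\theta)$. These paths can be parameterized on $[0,1]$ with a common Lipschitz constant, so $C'$ is compact by the Arzel\`a--Ascoli theorem. Each component of $p^{-1}(\overline{B_r(v)})$ maps homeomorphically to the ball, and only finitely many of them meet $C'$. So for large $j$ the point $w_j=(z,t)$ has the following properties: $\hat A(z,t)$ lies in a component $D$ which misses $C'$, and
\begin{equation}\label{E:start}
\|A(z,t)-v\|<\frac r2,\qquad 2\langle v,\,v-A(z,t)\rangle\leq\delta .
\end{equation}

For an interval $I\subset[0,t]$ with left endpoint $s$ and length $|I|\geq T$, put
\[
a(I)=A(\psi^sz,|I|),\qquad \hat a(I)=\hat A(\psi^sz,|I|).
\]
Thus $a(I)$ is the mean of $\Phi$ along the orbit of $z$ over $I$, and $\hat a(I)$ depends continuously on $I$. Call $I$ {\em central} if $\hat a(I)\in D$ and $\|a(I)-v\|<r/2$. Call it {\em far} if $\|a(I)-v\|\geq r/2$. The interval $[0,t]$ is central.

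Let $I$ be central. Since $\hat a(I)\notin C$, we have $|I|>T/\theta$. Let $J\subset I$ be an interval which shares an endpoint with $I$ and has $|J|\geq\theta|I|$. When one endpoint of an interval of length $l$ moves at unit speed, the mean moves at speed at most $2\mu/l$. So shrinking $I$ to $J$ moves $a$ along a path in $L_T$ of length at most $2\mu\log(|I|/|J|)$. Since $D$ misses $C'$, we conclude that $\hat a(J)\notin C$. We also see that $\|a(J)-v\|<r$ if $|J|\geq(1-\theta)|I|$.

We split each central interval $I$ in two, according to the following cases.
\begin{enumerate}
\item Some $J\subset I$ which shares an endpoint with $I$ has $|J|\geq|I|/2$ and $\|a(J)-v\|\geq r$. Then $J$ is far, and the complementary interval has length greater than $\theta|I|$. We split $I$ into these two intervals and split neither of them further.
\item There is no such $J$. Then $\hat a$ stays in $D$ as $I$ shrinks to either of its halves, so each half is central or far. We split $I$ into its halves, and repeat the procedure on those which are central.
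\end{enumerate}
Start with $[0,t]$. The procedure ends, because central intervals have length greater than $T/\theta$. It produces a partition of $[0,t]$ into intervals $I_1,\dots,I_n$, each of length at least $T$ and with $\hat a(I_i)\notin C$. Every piece which is not far was created in case (1), together with a far piece at least as long. So the far pieces have total length at least $t/2$.

Put $\lambda_i=|I_i|/t$, so that $\sum\lambda_ia(I_i)=A(z,t)$. By \eqref{E:norm} and \eqref{E:start},
\begin{align*}
\frac{r^2}8\leq\sum_i\lambda_i\|a(I_i)-v\|^2
&=\sum_i\lambda_i\|a(I_i)\|^2-2\langle v,A(z,t)\rangle+R^2\\
&\leq\delta+2\langle v,\,v-A(z,t)\rangle\leq2\delta=\frac{r^2}{10}.
\end{align*}
This contradiction proves the lemma.
\end{proof}

From now on we use the notation and assumptions of Section \ref{S:sheets}. Three propositions prepare for Lemma \ref{L:sweep}. The first lets us pass to a shorter time scale. Fix $t_0>0$ such that $v'(t)$ and $v''(t)$ are independent for $|t|<t_0$.

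\begin{proposition}\label{P:steady}
Let $|t|<t_0$ and $0<\lambda\leq1$. If $N_j\to\infty$ and $u_{N_j}(p_j)\to v(t)$, then $u_{\lfloor\lambda N_j\rfloor}(p_j)\to v(t)$.
\end{proposition}

\begin{proof}
Let $\gamma_j\colon[0,1]\to\R^d$ be the piecewise linear path whose value at $i/N_j$ is $(F^i(p_j)-p_j-iv_*)/N_j$. These paths are uniformly Lipschitz, so it suffices to show that any limit $\gamma$ of a subsequence is affine. For $r<s$ the slope
\[
\sigma(r,s)=\frac{\gamma(s)-\gamma(r)}{s-r}
\]
belongs to $K$, and $\sigma(0,1)=v(t)$.

Let $r>0$ be a point of differentiability of $\gamma$, so small that $\sigma(r,1)\in v((-t_0,t_0))$. Put $q=\gamma'(r)$. For each $s>r$, the vector $\partial\sigma/\partial r=(\sigma(r,s)-q)/(s-r)$ is tangent to $K$ at $\sigma(r,s)$. If $s\mapsto\sigma(r,s)$ were not constant, its image would contain $v(J)$ for some nondegenerate interval $J\subset(-t_0,t_0)$. On $J$ we would have $(v-q)\wedge v'=0$, and after differentiating, $(v-q)\wedge v''=0$. Then $v=q$ on $J$, which is impossible. So $\gamma$ is affine on $[r,1]$, and $r$ can be taken arbitrarily small.
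\end{proof}

Let $c$ and $\Sigma$ be chains of complementary dimensions in $\R^d$, each missing the boundary of the other. Their intersection number $c\cdot\Sigma$ is the degree over $0$ of the map $(p,q)\mapsto p-q$ on $c\times\Sigma$. It is bilinear, vanishes for disjoint chains, and is preserved by homeomorphisms of $\R^d$ \cite[Chapter VII, \S4]{Do72}.

\begin{proposition}\label{P:degree}
Let $c$ be a $k$-sheet with center $o$, radius $R$ and thickness $\eta$. Let $\Sigma$ be a $(d-k)$-chain in $\{|q'-o'|<R\}$ whose boundary lies in $\{|q''-o''|>\eta\}$. Then $c\cdot\Sigma$ is the degree over $o''$ of the projection of $\Sigma$ to $\R^{d-k}$.
\end{proposition}

\begin{proof}
Take the straight line homotopy from $p-q$ to $(p'-o',\,o''-q'')$. Its first component never vanishes on $\partial c\times\Sigma$, and its second never vanishes on $c\times\partial\Sigma$. The final map is a product, so its degree is the product of the degrees of its factors.
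\end{proof}

The last proposition is a form of Lebesgue's covering theorem, with the cup product proof of Lusternik and Schnirelmann. For a closed cube $Q$, let $Q^\circ$ be the complement in $Q$ of the concentric closed cube of half the size. If $Q$ is a point, then $Q^\circ$ is empty.

\begin{proposition}\label{P:Lebesgue}
Let $Q_1$ and $Q_2$ be cubes of dimensions $i$ and $j$, and suppose $Q=Q_1\times Q_2$ is the union of two relatively open sets $U$ and $V$. Then $U$ contains a relative cycle generating $H_i(Q,Q_1^\circ\times Q_2)$, or $V$ contains a relative cycle generating $H_j(Q,Q_1\times Q_2^\circ)$.
\end{proposition}

\begin{proof}
Put $E_1=Q_1^\circ\times Q_2$ and $E_2=Q_1\times Q_2^\circ$. Let $\alpha\in H^i(Q,E_1)$ and $\beta\in H^j(Q,E_2)$ be the generators. Their cup product is nonzero in $H^{i+j}(Q,E_1\cup E_2)$. If both alternatives fail, then $\alpha$ restricts to zero on $(U,U\cap E_1)$ and $\beta$ restricts to zero on $(V,V\cap E_2)$. By excision and exactness, they come from $H^i(Q,U\cup E_1)$ and $H^j(Q,V\cup E_2)$. Their product then comes from $H^{i+j}(Q,Q)=0$, a contradiction.
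\end{proof}

\begin{proof}[Proof of Lemma \ref{L:sweep}]
Write points and vectors as $(x,y,z)\in\R^k\times\R\times\R^{d-k-1}$. The coordinate $z$ is absent if $k=d-1$. Let $\delta>0$ be small, and put
\[
a=\frac{\delta^{k+1}}{20},\qquad b=\delta^{k+3/2}.
\]
Let $O_0$ and $O_1$ be open neighborhoods of the compact sets $v([-2\delta,2\delta])$ and $K\setminus v((-\delta,\delta))$. By \eqref{E:Taylor}, if $\delta$ is small and the neighborhoods are thin enough, the following hold.
\begin{enumerate}
\item Every vector in $O_0$ has $|x|<1$ and $|z|<b/4$.
\item Every vector in $O_0\cap O_1$ has $|y|>10a$.
\item $0\notin\overline{O_1}$, and $K\cap\overline{O_0}\subset v([-3\delta,3\delta])$, where $3\delta<t_0$.
\end{enumerate}
Choose $0<\eta<\min(a,b)/20$ so that $O_1$ contains no vector of norm at most $\eta$.

Since $k$ is attained, there are arbitrarily large $N$ for which $\{|u_N|\leq\eta\}$ contains a $k$-sheet $c$ of radius $N/\eta$ and thickness $\eta N$. For large $N$ the open sets $U=u_N^{-1}(O_0)$ and $V=u_N^{-1}(O_1)$ cover $\R^d$, and $c$ misses $V$. We claim that, for all large such $N$, the set $U$ contains a $(k+1)$-sheet of radius $aN/2$ and thickness $bN$.

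While proving the claim we put the origin at the center of $c$ and divide all lengths by $N$. The homeomorphism $G=F^N-Nv_*$ now moves each point by the value of $u_N$ there, and it commutes with the lattice $\Lambda/N$. Consider the boxes
\[
Q=\{|x|\leq a,\ |y|\leq3a,\ |z|\leq b\},\qquad Q_\pm=Q\cap\{\pm y\geq a\},
\]
and put $E=Q\cap\{|z|>b/2\}$. Each $Q_\pm$ is the product of a cube in $(x,y)$ and a cube in $z$. Apply Proposition \ref{P:Lebesgue} to each of them. If the first alternative holds for either box, the claim follows. Otherwise there are $(d-k-1)$-chains $e_\pm$ in $V\cap Q_\pm$ which generate $H_{d-k-1}(Q_\pm,E\cap Q_\pm)$. We will derive a contradiction.

The chains $e_+$ and $e_-$ represent the same class in $H_{d-k-1}(Q,E)$. So there is a $(d-k)$-chain $\Sigma$ in $Q$ whose boundary is $e_++e_-$ plus a chain in $E$. The projection of $\Sigma$ to the $(y,z)$ coordinates has its boundary in $\{|y|\geq a\}\cup\{|z|>b/2\}$. Its degree over the origin equals the degree over $z=0$ of the projection of $e_+$ to the $z$ coordinates, which is one. By Proposition \ref{P:degree}, $c\cdot\Sigma=1$.

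After subdividing, write $\Sigma=\Sigma_U+\Sigma_V$, where the summands lie in $U\cap Q$ and $V\cap Q$. Since $\partial\Sigma_U=\partial\Sigma+\partial\Sigma_V$, the chain $\partial\Sigma_U$ lies in $(U\cap V)\cup(U\cap E)$. If $N$ is large, there is a vector $m\in\Lambda/N$ within $\eta$ of $(0,4a,0)$. The sheet $c$ misses $V$ and the sheet $c+m$ misses $Q$, so $c\cdot\Sigma_U=1$ and $(c+m)\cdot\Sigma_U=0$. Applying $G$ gives
\begin{equation}\label{E:two}
Gc\cdot G\Sigma_U=1,\qquad (Gc+m)\cdot G\Sigma_U=0 .
\end{equation}

We now compute these two numbers in another way. The chains $Gc$ and $Gc+m$ are $k$-sheets of radius $10$ and thickness $2\eta$, with centers $0$ and $m$. By (1), $G\Sigma_U$ lies in $\{|x|\leq a+1\}$. By (2), $G$ carries $U\cap V\cap Q$ into $\{|y|>7a\}$, and by (1) it carries $U\cap E$ into $\{|z|>b/4\}$. Hence the projection of $\partial G\Sigma_U$ to the $(y,z)$ coordinates stays more than $2\eta$ away from the segment joining $0$ to the projection of $m$. The projection of $G\Sigma_U$ therefore has the same degree over the two ends of this segment. By Proposition \ref{P:degree} the two numbers in \eqref{E:two} are equal. This contradiction proves the claim.

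Return to the original unit of length, and put $N'=\lfloor\sqrt{ab}\,N\rfloor$. For large $N$ the sheet given by the claim has radius at least $\frac12\sqrt{a/b}\,N'$ and thickness at most $2\sqrt{b/a}\,N'$. As $N\to\infty$, the values of $u_N$ on $U$ accumulate only in $v([-3\delta,3\delta])$, by (3). By Proposition \ref{P:steady} the same is true of the values of $u_{N'}$ on $U$. So $|u_{N'}|\leq5\delta$ on our sheet when $N$ is large. Since $b/a=20\sqrt\delta$ and $\delta$ is arbitrarily small, $k+1$ is attained.
\end{proof}

\end{document}
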